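# The price of an unknown autocovariance matrix in regression with long memory errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much is lost, relative to the best linear unbiased estimate (BLUE), when the errors of a linear regression are stationary with an unknown autocovariance matrix. No condition is imposed on the $n\times p$ design apart from full rank. For Gaussian errors whose past and future have maximal correlation at most $\sin(\pi d)$, $0<d<1/2$, the minimax ratio of the mean squared error to the variance of the BLUE is of exact order $p^{4d}$, uniformly in $n>p$. For the long memory class of Ing, Chiou and Guo it is of exact order $p^{2d}$. A single feasible generalized least squares estimate attains both bounds without knowing $d$. It therefore has the convergence rate of the BLUE for every design of fixed dimension, wherever the poles of the spectrum lie. When the only singularity is a power law at the origin, we construct a ratio-consistent estimate of the inverse autocovariance matrix. The resulting regression estimate is asymptotically equivalent to the BLUE, uniformly over all designs with $p\le n^{1-\delta}$. We show that this range of $p$ cannot be enlarged.

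## 1. Introduction

One of the main reasons for estimating an inverse autocovariance matrix is to carry out generalized least squares. Consider the model
$$
y=X\beta+u,\qquad u=(u_1,\dots,u_n)^\top, \tag{1.1}
$$
where $X$ is a nonrandom $n\times p$ matrix of rank $p<n$, and $\{u_t\}$ is a zero-mean stationary series with spectral density $f$. We write $\int$ for $(2\pi)^{-1}\int_{-\pi}^{\pi}d\lambda$ and normalize $f$ so that $u$ has covariance matrix $\Omega_n=\Omega_n(f)=(\int e^{i(s-t)\lambda}f)_{s,t\le n}$. The BLUE and its covariance matrix are
$$
\hat\beta_{\rm BLUE}=V_fX^\top\Omega_n^{-1}y,\qquad V_f=(X^\top\Omega_n^{-1}X)^{-1}.
$$
A feasible generalized least squares estimate (FGLSE) replaces $\Omega_n^{-1}$ by an estimate.

For short memory errors and regular regressors, Hannan [10] and Amemiya [1] showed that an FGLSE can be as efficient as the BLUE. Cheng, Ing and Yu [5] used FGLSEs for model averaging. Under long memory, the least squares estimate (LSE) may converge more slowly than the BLUE (Yajima [24]), and efficient feasible estimates are known for particular kinds of regressors. Dahlhaus [6] treated polynomials. Robinson and Hidalgo [20] treated stationary stochastic regressors with a parametric error spectrum, and Hidalgo and Robinson [12] allowed that spectrum to be nonparametric. Finite-sample comparisons of an FGLSE with the BLUE were given by Toyooka and Kariya [23] and Kurata and Kariya [15], with applications to parametric covariance structures.

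Ing, Chiou and Guo [14] considered series with representations
$$
u_t=\sum_{j\ge0}\psi_jw_{t-j}=\sum_{j\ge1}a_ju_{t-j}+w_t,\qquad |\psi_j|\le Mj^{d-1},\quad |a_j|\le Mj^{-1-d}\quad(j\ge1), \tag{1.2}
$$
where $\{w_t\}$ is white noise, $\psi_0=1$ and $0<d<1/2$. Under some further conditions, they estimated $\Omega_n^{-1}$ consistently in spectral norm for an arbitrary design. Their FGLSE has the rate of the BLUE for polynomial regressors. For the single regressor $1+\cos(\theta t)$, however, its rate is $n^{-1/2+d}K_n^{-d}$, where $K_n=o(n)$ is a banding parameter, while that of the BLUE is $n^{-1/2}$. This raises the question of how close any feasible estimate can come to the BLUE when the design is arbitrary.

We answer this question for two classes of spectral densities. The first, $\mathcal L_{d,M}$, is given by (1.2). The second requires neither smoothness nor decay of coefficients. Let $\rho(f)$ be the supremum of the correlations between linear combinations of $\{u_t,t\le0\}$ and of $\{u_t,t\ge1\}$, and set
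$$
\mathcal H_d=\{f:\rho(f)\le\sin(\pi d)\},\qquad 0<d<1/2 .
$$
The condition $\rho(f)<1$ is that of Helson and Szegő [11]. The class $\mathcal H_d$ contains the $\mathrm I(d)$ and $\mathrm I(-d)$ processes. The union of these classes contains every $\mathcal L_{d,M}$. It also contains every density comparable to $\prod_{l\le L}|e^{i\lambda}-e^{i\omega_l}|^{-2d_l}$, with distinct $\omega_l$ and $|d_l|<1/2$.

For Gaussian errors and a class $\mathcal F$, define
$$
R_{n,p}(\mathcal F)=\sup_X\ \inf_{\check\beta}\ \sup_{f\in\mathcal F,\ \beta,\ c\ne0}\frac{E(c^\top\check\beta-c^\top\beta)^2}{c^\top V_fc}.
$$
The infimum is over all estimates. Our main result is that, uniformly in $1\le p<n$,
$$
R_{n,p}(\mathcal H_d)\asymp p^{4d},\qquad R_{n,p}(\mathcal L_{d,M})\asymp p^{2d}, \tag{1.3}
$$
where the second lower bound requires $M\ge M_0(d)$. The orders do not involve $n$. By contrast, the best linear estimate pays $n^{4d}$ and $n^{2d}$, respectively, already for $p=1$. Both upper bounds are attained by one unbiased FGLSE, and they extend to a class of non-Gaussian linear processes. Hence the loss of rate found in [14] can be avoided for every design of fixed dimension.

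The ratios in (1.3) stay bounded away from one, so full efficiency needs more structure. Suppose that
$$
f(\lambda)=|\lambda|^{-2d}g(\lambda)\ \text{ on }[-\pi,\pi],\qquad |d|<1/2,\quad g\text{ continuous and positive}, \tag{1.4}
$$
with $d$ and $g$ unknown. This covers the errors for which an FGLSE is analyzed in [14]. For martingale difference innovations, we construct $\hat\Omega_n$ such that $\|\Omega_n^{1/2}\hat\Omega_n^{-1}\Omega_n^{1/2}-I\|=o_p(1)$. Its FGLSE is asymptotically equivalent to the BLUE, uniformly over all designs with $p\le n^{1-\delta}$. No estimate has this property if $\limsup\log p/\log n=1$.

Section 2 compares $\Omega_n$ with a diagonal matrix in the frequency domain. Section 3 proves (1.3). Section 4 treats (1.4).

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_1$ is the $\ell^1$ norm, $\|\cdot\|_{L^q}$ is the moment norm, and $\preceq$ is the order of nonnegative definiteness. In Sections 2 and 3, the generic constant $C$ and the constants in $\asymp$ depend only on $d$, $M$ and the constant $C_0$ of assumption (A) below.

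## 2. Frequency domain analysis of the autocovariance matrix

Let $P[w](z)$ be the Poisson integral of $w$ at a point $z$ of the unit disc. Its kernel satisfies $P_{e^{-\delta}}(\lambda)\asymp\delta/(\delta^2+\lambda^2)$ for $0<\delta\le2$ and $|\lambda|\le\pi$. For $v\in\mathbb R^n$, put $Q_v(\lambda)=\sum_tv_te^{it\lambda}$, so that $v^\top\Omega_n(f)v=\int|Q_v|^2f$. By definition,
$$
\rho(f)=\sup\Big|\int e^{i\lambda}\phi_1\phi_2f\Big|, \tag{2.1}
$$
where $\phi_1,\phi_2$ range over polynomials in $e^{i\lambda}$ of unit norm in $L^2(f)$. Deleting all terms of a trigonometric polynomial on one side of a given index is an operator of norm $(1-\rho(f)^2)^{-1/2}$ on $L^2(f)$.

We use standard facts about the Hardy spaces $H^q$; see Garnett [8]. We also use the theorem of Hunt, Muckenhoupt and Wheeden [13] in the following form. If the averages of $f$ and $1/f$ over each arc have product at most $C_1$, then $\rho(f)\le\rho_0$, where $\rho_0<1$ depends only on $C_1$.

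To treat the two classes together, set
$$
\nu=d\ \text{ if }\mathcal F=\mathcal H_d,\qquad \nu=0\ \text{ if }\mathcal F=\mathcal L_{d,M}.
$$
The first lemma bounds the change in a local average of $f$ between two scales.

**Lemma 2.1.** *Let $\mathcal F$ be $\mathcal H_d$ or $\mathcal L_{d,M}$. Then $\sup_{f\in\mathcal F}\rho(f)<1$, and every $f\in\mathcal F$ satisfies*
$$
P[f](z)\,P[1/f](z)\le C,\qquad|z|<1. \tag{2.2}
$$
*Moreover, if $z_l=e^{-\delta_l+i\omega_l}$, $l=1,2$, with $0<\delta_1\le\delta_2\le1$ and $|\omega_1-\omega_2|\le4\pi\delta_2$, then*
$$
C^{-1}(\delta_1/\delta_2)^{2\nu}\le\frac{P[f](z_1)}{P[f](z_2)}\le C(\delta_2/\delta_1)^{2d}. \tag{2.3}
$$

*Proof.* Let $f\in\mathcal H_d$ and $\rho=\sin(\pi d)$. We start with the duality argument of [11]. The series is nondeterministic, so $f=|\psi|^2$ for an outer $\psi\in H^2$. The products $\phi_1\phi_2\psi^2$ with $\int|\phi_l|^2f\le1$ are dense in the unit ball of $H^1$. By (2.1) and duality, there is $h\in H^\infty$ with $|f/\psi^2-h|\le\rho$.

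Thus $G=h\psi^2\in H^1$ satisfies $|f-G|\le\rho f$ on the circle, and hence $|P[f]-G|\le\rho P[f]$ in the disc. It follows that
$$
|G|\asymp P[f],\qquad|\arg G|\le\pi d .
$$
On the circle, $1/f\le C\operatorname{Re}(1/G)$. A positive harmonic function dominates the Poisson integral of its boundary values, so $P[1/f]\le C/|G|$. This gives (2.2).

Since $G^{1/(2d)}$ has nonnegative real part, the Schwarz–Pick lemma gives $|G'/G|\le4d/(1-|z|^2)$. Integrating first along a radius and then along an arc, we get
$$
\big|\log|G(z_1)/G(z_2)|\big|\le2d\log(\delta_2/\delta_1)+C .
$$
This is (2.3).

Now let $f\in\mathcal L_{d,M}$. We may take the innovation variance to be one. Then $f=|\psi|^2$, where $\psi(z)=\sum\psi_jz^j$ and $1/\psi(z)=A(z)=1-\sum a_jz^j$. By (1.2), on the closed disc,
$$
|A(z)-A(\zeta)|\le\sum_j|a_j|\min(2,j|z-\zeta|)\le C|z-\zeta|^d. \tag{2.4}
$$
The autocovariance at lag $k$ is $O(k^{2d-1})$. Hence $P[f](z)\le C(1-|z|)^{-2d}$, and so $\int_If\le C|I|^{1-2d}$ for every arc $I$. Splitting the circle into the sets where $|\zeta-z|\asymp2^k(1-|z|)$, we find
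$$
P\big[|z-\cdot|^{2d}f\big](z)\le C\sum_{k\ge0}2^{-k}.
$$
By (2.4), $|A(z)|^2f(\zeta)\le2+C|z-\zeta|^{2d}f(\zeta)$. Together with $|\psi(z)|^2\le P[f](z)$, this yields
$$
P[f](z)\asymp|A(z)|^{-2},\qquad|A(z)|\ge C^{-1}(1-|z|)^d. \tag{2.5}
$$
Using (2.4) again,
$$
P[1/f](z)\le2|A(z)|^2+C(1-|z|)^{2d}\le C|A(z)|^2.
$$
This proves (2.2), and the bound on $\rho(f)$ follows from [13]. Finally, $|A(z_1)-A(z_2)|\le C\delta_2^d$. By (2.5), $|A(z_1)|\le C|A(z_2)|$ and $|A(z_2)|\le C(\delta_2/\delta_1)^d|A(z_1)|$, which is (2.3) with $\nu=0$. ∎

From now on, $r=e^{-1/n}$, and $F_n$ is the Fejér kernel with Fourier coefficients $(1-|k|/n)_+$.

**Lemma 2.2.** *Let $w>0$ and $1/w$ be integrable. For $v\in\mathbb R^n$ and $l\ge0$,*
$$
|Q_v^{(l)}(\lambda)|^2\le C(Cn)^{2l}\,P[|Q_v|^2w](re^{i\lambda})\,P[1/w](re^{i\lambda}), \tag{2.6}
$$
*where $C$ is an absolute constant. In particular,*
$$
|Q_v^{(l)}(\lambda)|^2\le(Cn)^{2l+1}P[1/w](re^{i\lambda})\int|Q_v|^2w. \tag{2.7}
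$$

*Proof.* Convolution with $W_n=2F_{2n}-F_n$ reproduces $Q_v$ and its derivatives, and $|W_n|+n^{-1}|W_n'|\le CP_r$. Since $P_r*P_r\le CP_r$, induction gives $|Q_v^{(l)}|\le C(Cn)^lP_r*|Q_v|$. The Cauchy–Schwarz inequality gives (2.6), and $P_r\le Cn$ gives (2.7). ∎

Let $\lambda_j=2\pi j/n$. Let $\mathbf H$ be the orthogonal Hartley matrix, with entries $n^{-1/2}\{\cos(t\lambda_j)+\sin(t\lambda_j)\}$, $1\le j,t\le n$. Define
$$
f_j=P[f](re^{i\lambda_j}),\qquad D=\operatorname{diag}(f_1,\dots,f_n).
$$

**Proposition 2.1.** *For $f$ as in Lemma 2.1,*
$$
C^{-1}D\preceq\mathbf H\Omega_n\mathbf H^\top\preceq CD. \tag{2.8}
$$
*If $B\subset\{1,\dots,n\}$ consists of consecutive integers and $m\le|B|<2m$, then there is $\tau_B>0$ such that*
$$
\sum_{j\in B}f_j\le Cm\tau_B^2,\qquad\sum_{j\in B}f_j^{-1}\le Cm\tau_B^{-2},\qquad C^{-1}m^{-2\nu}\le f_j/\tau_B^2\le Cm^{2d}\quad(j\in B). \tag{2.9}
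$$

*Proof.* We have $\sum_jP_r(\lambda_j-\cdot)\le Cn$. Hence (2.6) with $l=0$ gives
$$
\frac1n\sum_j\frac{|Q_v(\lambda_j)|^2}{P[1/w](re^{i\lambda_j})}\le C\int|Q_v|^2w .
$$
With indices taken modulo $n$, $f_j=f_{n-j}$ and $(\mathbf Hv)_j^2+(\mathbf Hv)_{n-j}^2=2|Q_v(\lambda_j)|^2/n$. The choice $w=f$, together with (2.2), gives the left side of (2.8). The choice $w=1/f$ gives $\mathbf H^\top D^{-1}\mathbf H\preceq C\Omega_n(1/f)$.

The operator that keeps the Fourier coefficients with indices $1,\dots,n$ has norm at most $(1-\rho(f)^2)^{-1}$ on $L^2(f)$. It maps $Q_v/f$ to $Q_x$, where $x=\Omega_n(1/f)v$. So $x^\top\Omega_n(f)x\le Cv^\top\Omega_n(1/f)v$ for all $v$; that is, $\Omega_n(f)\preceq C\Omega_n(1/f)^{-1}$. This proves the right side of (2.8).

For (2.9), fix $j_0\in B$ and put $\tau_B^2=P[f](e^{-m/n+i\lambda_{j_0}})$. The last assertion is (2.3). Next,
$$
m^{-1}\sum_{j\in B}P_r(\lambda_j-\omega)\le CP_{e^{-m/n}}(\lambda_{j_0}-\omega).
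$$
Indeed, the left side is at most $Cn/m$, and it is at most $C/(nx^2)$ when $\omega$ is at distance $x\ge8\pi m/n$ from $\lambda_{j_0}$. Integrating against $f$ gives the first assertion. Integrating against $1/f$ gives the second, by (2.2) and $f_j^{-1}\le P[1/f](re^{i\lambda_j})$. ∎

**Remark 2.1.** Inequality (2.8) is a weighted sampling inequality of a kind known in analysis; see Lyubarskii and Seip [16] and Mastroianni and Totik [17]. For long memory series, Chen, Hurvich and Lu [4] obtained a related bound with logarithmic factors. Taking $m=n$ in (2.9) shows that $\Omega_n$ has condition number at most $Cn^{2d+2\nu}$. Therefore
$$
\operatorname{Cov}(\hat\beta_{\rm LS})\preceq Cn^{2d+2\nu}V_f. \tag{2.10}
$$

## 3. Main results

### 3.1. An FGLSE for arbitrary designs

The upper bound is proved under the following assumption.

**(A)** $u_t=\sum_{j\in\mathbb Z}\varphi_jw_{t-j}$ with $\sum\varphi_j^2<\infty$. The $w_t$ are i.i.d. and symmetric, with variance one and a density bounded by $C_0$. They satisfy the Poincaré inequality $\operatorname{Var}\phi(w_t)\le C_0E\phi'(w_t)^2$ for all smooth $\phi$.

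Assumption (A) holds for every stationary Gaussian series with a spectral density, and for symmetric log-concave innovations.

We use two consequences of (A). Write $|x|_D^2=x^\top Dx$ and $(\tilde y,\tilde X,\tilde u)=\mathbf H(y,X,u)$. First, Poincaré inequalities pass to product measures [2, Chapter 4] and imply their $L^q$ versions [18]. In view of (2.8), every locally Lipschitz $\phi$ satisfies
$$
\|\phi(\tilde u)-E\phi(\tilde u)\|_{L^q}\le C_q\big\||\nabla\phi(\tilde u)|_D\big\|_{L^q},\qquad q\ge2. \tag{3.1}
$$
Second, suppose a vector has independent coordinates with densities bounded by $C_0$. By Theorem 1.1 of Rudelson and Vershynin [21], its orthogonal projection on any $k$-dimensional subspace has density at most $(CC_0)^k$. Hence, for every $k\times n$ matrix $L$ of rank $k$,
$$
\text{the density of }L\tilde u\text{ is at most }C^k\{\det\operatorname{Cov}(L\tilde u)\}^{-1/2}. \tag{3.2}
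$$
Both statements pass from finite to infinite moving averages by weak convergence.

We now define the estimate. Set $m=2p+60$. If $n<m$, let $\hat\beta_{\rm W}$ be the LSE. Otherwise, partition $\{1,\dots,n\}$ into blocks $B$ of consecutive integers with $m\le|B|<2m$. A subscript $B$ selects the corresponding rows. Define
$$
\hat\tau_B=\frac1{|B|}\min_\theta\|\tilde y_B-\tilde X_B\theta\|_1,\qquad
\hat\beta_{\rm W}=\Big(\sum_B\hat\tau_B^{-2}\tilde X_B^\top\tilde X_B\Big)^{-1}\sum_B\hat\tau_B^{-2}\tilde X_B^\top\tilde y_B. \tag{3.3}
$$
This is the FGLSE that estimates $\Omega_n^{-1}$ by $\mathbf H^\top\operatorname{diag}(\hat\tau_B^{-2}I_{|B|})\mathbf H$.

Weighting frequency bands is the idea of Hannan [10]. Weights with few degrees of freedom go back to Graybill and Deal [9]. Here the block length does not grow with $n$, so the weights are not consistent. They also depend on one another and on the errors that they multiply. We control this dependence through (3.1), and absolute deviations are used because they make the gradient of $\hat\tau_B$ small.

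Note that $\hat\tau_B$ is an even function of $\tilde u_B$ and does not depend on $\beta$. With $\tau_B$ as in Proposition 2.1, put
$$
t_B=\frac{\hat\tau_B}{\tau_B},\qquad\eta_B=\frac{\|\tilde u_B\|^2}{m\tau_B^2},\qquad\omega_B=1+t_B^{-7}+\eta_B^7 .
$$
Taking $\theta=\beta$ in (3.3) shows that $t_B^2\le\eta_B$. With Young's inequality, this gives
$$
\max\{t_B^2,\ t_B^{-4},\ t_B^{-6}\eta_B\}\le\omega_B. \tag{3.4}
$$

**Lemma 3.1.** *Assume (A), and let $f$ be as in Lemma 2.1. There is a constant $K_0$ such that $\|(\omega_B-K_0)_+\|_{L^8}\le C/m$ for every $B$.*

*Proof.* Let $k=|B|-\operatorname{rank}\tilde X_B$. Then $k\ge\max(60,|B|/2)$. The minimum defining $\hat\tau_B$ is attained at a vertex solution. At such a solution, the residuals vanish on a set $J\subset B$ of indices whose rows form a basis of the row space of $\tilde X_B$.

For fixed $J$, the other $k$ residuals have the form $\tilde u_{B\setminus J}-A_J\tilde u_J$ with $A_J$ nonrandom. By (2.8), their covariance matrix dominates $C^{-1}\operatorname{diag}(f_j,\ j\in B\setminus J)$. By (3.2), (2.9) and the inequality of arithmetic and geometric means, their density is at most
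$$
C^k\Big(k^{-1}\sum_{j\in B}f_j^{-1}\Big)^{k/2}\le(C/\tau_B)^k .
$$
The $\ell^1$ ball of radius $x\tau_B|B|$ in $\mathbb R^k$ has volume $(2x\tau_B|B|)^k/k!\le(4ex\tau_B)^k$. There are at most $4^k$ sets $J$. Therefore $\Pr(t_B\le x)\le(C_1x)^k$ for some constant $C_1$ and all $x>0$. With $x_0=1/(2C_1)$,
$$
E\big(t_B^{-56}1_{\{t_B\le x_0\}}\big)\le\frac k{k-56}\,x_0^{-56}\,2^{-k}\le Cm^{-8}. \tag{3.5}
$$

By (2.8) and (2.9), $E\eta_B\le C$ and $|\nabla\eta_B^{1/2}|_D^2\le Cm^{2d-1}$. Take $q=\max\{112,16/(1-2d)\}$. For a sufficiently large constant $K_1$, (3.1) gives
$$
E\big(\eta_B^{56}1_{\{\eta_B>K_1\}}\big)\le CE\big|\eta_B^{1/2}-E\eta_B^{1/2}\big|^q\le Cm^{-8}.
$$
This and (3.5) prove the lemma. ∎

**Theorem 3.1.** *Assume (A), and let $f$ belong to $\mathcal H_d$ or $\mathcal L_{d,M}$. For all $n>p\ge1$ and every $X$ of rank $p$, the estimate $\hat\beta_{\rm W}$ is unbiased and*
$$
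\operatorname{Cov}(\hat\beta_{\rm W})\preceq Cp^{2d+2\nu}\,V_f. \tag{3.6}
$$

*Proof.* If $n<m$, use (2.10). Otherwise put $\Gamma_B=\tau_B^{-2}\tilde X_B^\top\tilde X_B$. The claim is invariant under linear reparametrization of $\beta$, so we may assume $\sum_B\Gamma_B=I_p$. Then (2.8) and (2.9) give $X^\top\Omega_n^{-1}X\preceq Cm^{2\nu}I_p$, that is, $I_p\preceq Cm^{2\nu}V_f$. Write
$$
\hat\beta_{\rm W}-\beta=\hat\Gamma^{-1}S,\qquad\hat\Gamma=\sum_Bt_B^{-2}\Gamma_B,\qquad S=\sum_B\hat\tau_B^{-2}\tilde X_B^\top\tilde u_B .
$$
Both $S$ and $\hat\Gamma^{-1}S$ are odd functions of $\tilde u$, whose law is symmetric. It therefore suffices to show that
$$
E(c^\top\hat\Gamma^{-1}S)^2\le Cm^{2d}\qquad\text{for }\|c\|=1. \tag{3.7}
$$
To make these functions locally Lipschitz, replace $\hat\tau_B$ by $\max(\hat\tau_B,\epsilon\tau_B)$ with $0<\epsilon<1$. All bounds below hold uniformly in $\epsilon$, and Fatou's lemma removes the modification.

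Let $N=\|\sum_B\omega_B\Gamma_B\|$. Then
$$
1\le N\le K_0+\sum_B(\omega_B-K_0)_+\operatorname{tr}\Gamma_B .
$$
Since $\sum_B\operatorname{tr}\Gamma_B=p\le m$, Lemma 3.1 gives
$$
\|N\|_{L^8}\le C. \tag{3.8}
$$
For a unit vector $x$, the Cauchy–Schwarz inequality gives $1\le(x^\top\hat\Gamma x)\sum_Bt_B^2x^\top\Gamma_Bx$. By (3.4), $\|\hat\Gamma^{-1}\|\le N$.

Every partial derivative of $\hat\tau_B$ is at most $1/|B|$ in absolute value. By (2.9),
$$
|\nabla\log\hat\tau_B|_D^2\le C/(mt_B^2). \tag{3.9}
$$
For $x\in\mathbb R^p$, let $b_B(x)=\hat\tau_B^{-2}\tilde X_Bx$. Then
$$
\tau_B^2\|b_B(x)\|^2=t_B^{-4}x^\top\Gamma_Bx,\qquad|b_B(x)|_D^2\le Cm^{2d}t_B^{-4}x^\top\Gamma_Bx. \tag{3.10}
$$

We first bound $S$. For a fixed unit vector $x$, the gradient of $x^\top S$ with respect to $\tilde u_B$ is
$$
b_B(x)-2\{b_B(x)^\top\tilde u_B\}\nabla\log\hat\tau_B .
$$
By (3.4), (3.9) and (3.10),
$$
|\nabla(x^\top S)|_D^2\le C\sum_B\big(m^{2d}t_B^{-4}+t_B^{-6}\eta_B\big)x^\top\Gamma_Bx\le Cm^{2d}N .
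$$
Apply (3.1) with $q=4$ to each coordinate of $S$. Using (3.8) and $ES=0$, we get
$$
\big\|\,\|S\|^2\,\big\|_{L^2}\le Cpm^{2d}. \tag{3.11}
$$

Now let $x=\hat\Gamma^{-1}c$, so that $\|x\|\le N$, and let $e_B=\tilde u_B-\tilde X_B\hat\Gamma^{-1}S$. The gradient of $c^\top\hat\Gamma^{-1}S$ with respect to $\tilde u_B$ is
$$
b_B(x)-2\{b_B(x)^\top e_B\}\nabla\log\hat\tau_B .
$$
Since $\sum_B\hat\tau_B^{-2}\|\tilde X_B\hat\Gamma^{-1}S\|^2=S^\top\hat\Gamma^{-1}S\le N\|S\|^2$, we have
$$
\|e_B\|^2\le2m\tau_B^2\eta_B+2\hat\tau_B^2N\|S\|^2 .
$$
Consequently,
$$
\begin{aligned}
|\nabla(c^\top\hat\Gamma^{-1}S)|_D^2&\le C\sum_Bt_B^{-4}\Big(m^{2d}+t_B^{-2}\eta_B+\frac{N\|S\|^2}m\Big)x^\top\Gamma_Bx\\
&\le CN^4\Big(m^{2d}+\frac{\|S\|^2}m\Big).
\end{aligned}
$$
By (3.8), (3.11) and the Cauchy–Schwarz inequality, the right side has expectation at most $Cm^{2d}$. Now (3.7) follows from (3.1) with $q=2$. ∎

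### 3.2. The minimax ratio

The lower bound compares $f$ with $f^\circ=f(\cdot+\pi)$, the spectral density of $(-1)^tu_t$. Both classes are invariant under $f\mapsto f^\circ$. Let $\varrho_1\ge\dots\ge\varrho_{\lfloor n/2\rfloor}$ be the canonical correlations, under $f$, between the errors at odd times and the errors at even times.

**Lemma 3.2.** *If $f,f^\circ\in\mathcal F$, then for $1\le p<n$,*
$$
R_{n,p}(\mathcal F)\ge1+\frac{\varrho_1^2}{1-\varrho_1^2}\prod_{k>p}(1-\varrho_k^2).
$$

*Proof.* Transform $y$ to the canonical pairs $(\xi_k,\zeta_k)$, with one unpaired coordinate if $n$ is odd. The transformed errors have unit variances and are independent across pairs. The correlation within pair $k$ is $\varsigma\varrho_k$, where $\varsigma=1$ under $f$ and $\varsigma=-1$ under $f^\circ$.

Choose $X$ so that $p$ of the new coordinates have means $\beta_1,\dots,\beta_p$ and the rest have mean zero. For these $p$ coordinates take $\xi_1,\xi_2,\dots$ in order and then, if necessary, any others except $\zeta_1$. The BLUE of $\beta_1$ is $\xi_1-\varsigma\varrho_1\zeta_1$, with variance $1-\varrho_1^2$.

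Let $\varsigma$ be uniform on $\{-1,1\}$ and, independently, let $\beta\sim N(0,TI_p)$. Let $q_\pm$ be the marginal densities of the data given $\varsigma=\pm1$, and put $t=T/(T+1-\varrho_1^2)$. Given $\varsigma$ and the data, $\beta_1$ has mean $t(\xi_1-\varsigma\varrho_1\zeta_1)$ and variance $t(1-\varrho_1^2)$. The Bayes risk for $\beta_1$ is therefore
$$
t(1-\varrho_1^2)+t^2\varrho_1^2\int_{\mathbb R^n}\zeta_1^2\,\frac{2q_+q_-}{q_++q_-}
\ \ge\ t(1-\varrho_1^2)+t^2\varrho_1^2\Big(\int_{\mathbb R^n}\zeta_1^2\sqrt{q_+q_-}\Big)^2 ,
$$
by the Cauchy–Schwarz inequality and $E\zeta_1^2=1$.

As $T\to\infty$, the marginal correlations within the pairs $k\le p$ tend to zero. The Hellinger affinity of two standard bivariate normal laws with correlations $\pm\varrho$ is $(1-\varrho^2)^{1/2}$. So the last integral tends to $\prod_{k>p}(1-\varrho_k^2)^{1/2}$. Dividing by $1-\varrho_1^2$ completes the proof. ∎

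We need a density for which $\varrho_1$ is large and the $\varrho_k$, $k>p$, are small. For $0<h\le1/2$, let $E_0=\{\lambda:|\tan(\lambda/2)|<h\}$ and $E=E_0\cup(E_0+\pi)$.

**Lemma 3.3.** *Let $\mathcal F$ be $\mathcal H_d$, or $\mathcal L_{d,M}$ with $M\ge M_0(d)$. For every $0<h\le1/2$, there is $f\in\mathcal F$ with the following properties, where the constants do not depend on $h$.*

(i) *Outside $E$, $f=f^\circ$ and $C^{-1}(h/|\sin\lambda|)^{2d}\le f\le C$.*

(ii) *On $E_0$, $f\asymp(h/|\lambda|)^{2d}$, $f^\circ\asymp(|\lambda|/h)^{2\nu}$ and $f\ge f^\circ$. For $|\lambda|\le h/10$, $f-f^\circ\ge C^{-1}f$.*

*Proof.* Put $s=\log|\tan(\lambda/2)|$ and $s_0=\log(1/h)$. Then $|\sin\lambda|=1/\cosh s$, and a shift of $\lambda$ by $\pi$ changes $s$ to $-s$. Fix a smooth function $\vartheta$ that vanishes on $(-\infty,0]$, with $0\le\vartheta'\le1$ and $\vartheta'=1$ on $[1,\infty)$. Let $f=e^{\phi(s)}$, where
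$$
\phi(s)=\begin{cases}2d\{\vartheta(-s-s_0)-\vartheta(s-s_0)\},&\mathcal F=\mathcal H_d,\\[2pt] 2d\{\vartheta(-s)+\vartheta(s)-\vartheta(s-s_0)-s_0\},&\mathcal F=\mathcal L_{d,M}.\end{cases}
$$
We have $\vartheta(s)=s_++O(1)$, and $\phi(s)-\phi(-s)=2(d+\nu)\vartheta(-s-s_0)$ for $s\le0$. These facts give (i) and (ii). It remains to show that $f\in\mathcal F$.

The map $\ell(z)=\log\{(1-z)/(1+z)\}$ takes the disc onto the strip $\{s+ix:|x|<\pi/2\}$, and $\operatorname{Re}\ell(e^{i\lambda})=s$. The harmonic extension of $\phi$ from both edges of the strip is
$$
U(s+ix)=(k_x*\phi)(s),\qquad k_x(s)=\frac{\cos x\,\cosh s}{\pi(\cosh^2s-\sin^2x)} .
$$
Here $k_x$ is a probability density, and $k_x(s)\le Ce^{-|s|}$ for $|s|\ge1$. Since $U$ is even in $x$, the function
$$
\Lambda(s+ix)=U(s+ix)+i\int_0^x\partial_sU(s+it)\,dt
$$
is analytic. In both cases $|\phi'|\le2d$, so $|\operatorname{Im}\Lambda|\le\pi d$.

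Thus $G=e^{\Lambda\circ\ell}$ satisfies $|G|\le C\operatorname{Re}G$, and so $G\in H^1$. On the circle, $|G|=f$ and $|\arg G|\le\pi d$, which imply $|f-\cos(\pi d)G|\le\sin(\pi d)f$. Subtracting $\cos(\pi d)G$ from $f$ does not change the integral in (2.1). Hence $f\in\mathcal H_d$.

In the second case, put $\psi=(G/G(0))^{1/2}$ and $A=1/\psi$. These functions have real Taylor coefficients, and $\log G(0)=-2ds_0+O(1)$. The first three derivatives of $\phi$ are bounded and vanish for $s\ge s_0+1$. Hence $|\Lambda'|+|\Lambda''|\le C\min(1,e^{s_0-s})$ on the closed strip. On the circle,
$$
|\psi|\le C|\sin\lambda|^{-d},\qquad|A|\min(1,e^{s_0-s})\le C|\sin\lambda|^d,\qquad\frac{d}{d\lambda}\ell(e^{i\lambda})=\frac1{\sin\lambda}.
$$
The derivatives with respect to $\lambda$ therefore satisfy
$$
|\psi^{(l)}|\le C|\sin\lambda|^{-d-l}\quad(l=0,1),\qquad|A^{(l)}|\le C|\sin\lambda|^{d-l}\quad(l=1,2).
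$$
The function $A$ is bounded in the disc. It is continuous at $\lambda=0$, where it tends to zero, and at $\lambda=\pi$, where $\Lambda\to0$.

If $0<\alpha<1$ and $|\chi^{(l)}|\le C|\sin\lambda|^{-\alpha-l}$ for $l=0,1$, then the $j$th Fourier coefficient of $\chi$ is $O(j^{\alpha-1})$. To see this, bound the integral over $\{|\sin\lambda|\le1/j\}$ directly and integrate by parts on the rest. Applying this to $\psi$ with $\alpha=d$, and to $A'$ with $\alpha=1-d$, gives (1.2) with a constant $M_0(d)$. ∎

We can now prove (1.3).

**Theorem 3.2.** *Let $\mathcal F$ be $\mathcal H_d$, or $\mathcal L_{d,M}$ with $M\ge M_0(d)$. For all $n>p\ge1$,*
$$
1+C^{-1}p^{2d+2\nu}\le R_{n,p}(\mathcal F)\le Cp^{2d+2\nu}.
$$

*Proof.* The upper bound is Theorem 3.1. For the lower bound, take $f$ from Lemma 3.3 with $h=\epsilon p/n$, where $\epsilon\le1/2$ will be fixed shortly. Put $f_\pm=(f\pm f^\circ)/2$. The $k$th largest eigenvalue of $\Omega_n(f_-)$ relative to $\Omega_n(f_+)$ is $\varrho_k$.

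By Lemma 3.3,
$$
|f_-|\le f_+1_E,\qquad\int_Ef_+\le Ch,\qquad1/f_+\le C(1+|\sin\lambda|/h)^{2d}.
$$
The last bound gives $P[1/f_+](re^{i\lambda})\le C\{1+(nh)^{-2d}\}$ for $\lambda\in E$.

Suppose that $Q_v$ vanishes to order $l$ at $0$ and at $\pi$. This imposes $2l$ real linear conditions on $v$. By Taylor's formula and (2.7),
$$
|v^\top\Omega_n(f_-)v|\le Ch\sup_E|Q_v|^2\le C\{nh+(nh)^{1-2d}\}\frac{(Cnh)^{2l}}{(l!)^2}\,v^\top\Omega_n(f_+)v .
$$
For $k>p$, take $l=\lfloor(k-1)/2\rfloor$, so that $p\le2l+1\le k$. The min–max principle and Stirling's formula give $\varrho_k\le C\epsilon^{1-2d}(C\epsilon)^{2l}$, with $C$ independent of $\epsilon$. Fix $\epsilon$ so small that $\sum_{k>p}\varrho_k\le1/2$. Then
$$
\prod_{k>p}(1-\varrho_k^2)\ge1/2. \tag{3.12}
$$

Now let $v$ be the indicator of $\{1,\dots,2\lfloor n/2\rfloor\}$. Then $|Q_v(\lambda+\pi)|^2=\tan^2(\lambda/2)|Q_v(\lambda)|^2$, and so
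$$
v^\top\Omega_n(f-f^\circ)v=\int_{E_0}\{1-\tan^2(\lambda/2)\}|Q_v|^2(f-f^\circ)\ge C^{-1}np^{2d}.
$$
For the inequality we kept only the range $|\lambda|\le\epsilon/(10n)$ and used Lemma 3.3(ii).

On the other hand, $|Q_v|^2\le C\min(n^2,\lambda^{-2})$ and $\int f^\circ\le C$. Also $f^\circ\le C(|\lambda|/h)^{2\nu}$ for $|\lambda|\le\pi/2$. Hence
$$
v^\top\Omega_n(f^\circ)v\le Cn(nh)^{-2\nu}+C\le Cnp^{-2\nu}.
$$
Since $\Omega_n(f-f^\circ)\preceq\frac{2\varrho_1}{1-\varrho_1}\Omega_n(f^\circ)$, we obtain $\varrho_1/(1-\varrho_1)\ge C^{-1}p^{2d+2\nu}$. In particular $\varrho_1\ge C^{-1}$, and so
$$
\varrho_1^2/(1-\varrho_1^2)\ge C^{-1}p^{2d+2\nu}. \tag{3.13}
$$
The theorem follows from (3.12), (3.13) and Lemma 3.2. ∎

**Remark 3.1.** Nonlinearity is essential. Take the density constructed above for $p=n-1$, and the one-column design of Lemma 3.2. A linear estimate with finite maximal risk must be unbiased, and then its variance averaged over $f$ and $f^\circ$ is at least one. By (3.13), its worst ratio to the BLUE is at least $C^{-1}n^{2d+2\nu}$. Thus the order in (2.10), which is a bound of the Kantorovich type studied by Bloomfield and Watson [3], is the best possible for linear estimates. Estimating the weights replaces $n$ by $p$.

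**Remark 3.2.** For $x_t=1+\cos(\theta t)$, Theorem 3.1 gives the rate $n^{-1/2}$ of the BLUE in the example of [14], provided (A) holds. The next section obtains the asymptotic variance of the BLUE as well, under the assumptions of [14].

## 4. Extensions to full efficiency

In this section, $f$ is a fixed density of the form (1.4). Constants may depend on $f$, on $\delta$ and on the moments in the following assumption, which replaces (A).

**(M)** $u_t=\sum_{j\ge0}\psi_jw_{t-j}$, where $\{w_t\}$ is a martingale difference sequence with constant conditional variance and $\sup_tEw_t^4<\infty$.

Corollary 4.2 of [14] assumes that $a_j\sim c_0j^{-1-d}$ with $c_0\ne0$, and that $A(e^{i\lambda})$ vanishes at $\lambda=0$ and nowhere else. Then $|A(e^{i\lambda})|=|\sum_ja_j(1-e^{ij\lambda})|\sim|c_0\Gamma(-d)|\,|\lambda|^d$ as $\lambda\to0$, so (1.4) holds. Every density of the form (1.4) has $\rho(f)<1$ by [13]. Hence (2.8) is available.

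### 4.1. A ratio-consistent estimate of $\Omega_n^{-1}$

Fix $\delta>0$ and let $p\le n^{1-\delta}$. Set $k=\lfloor(n/p)^{1/12}\rfloor$ and $K=k^3$. We take $n$ large enough that $k\ge2$; note that $\log k\asymp\log n$. For $k\le b\le K$, define
$$
I_b=\{\lambda:\pi(b-1)/K<|\lambda|\le\pi b/K\},\qquad J_b=\{j:\lambda_j\in I_b\ (\mathrm{mod}\ 2\pi)\},
$$
$$
\hat s_b=|J_b|^{-1}\min_\theta\|\tilde y_{J_b}-\tilde X_{J_b}\theta\|^2,\qquad\hat d=\frac{\log(\hat s_k/\hat s_{k^2})}{2\log k}.
$$
With $\lambda_*=\pi k/K$, let
$$
\hat f(\lambda)=\begin{cases}\hat s_b,&\lambda\in I_b,\ b>k,\\[2pt] \hat s_k\big\{\lambda_*/\max(|\lambda|,n^{-2})\big\}^{2\hat d},&|\lambda|\le\lambda_*.\end{cases} \tag{4.1}
$$
If some $\hat s_b$ is zero, put $\hat f=1$. The estimate $\hat\Omega_n=\Omega_n(\hat f)$ is Toeplitz and positive definite.

The statistic $\hat d$ is a variant of the averaged periodogram estimate of Robinson [19]. Its two frequencies differ by a power of $n$, so continuity of $g$ is enough to make its error $o_p(1/\log n)$.

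Let $\bar s_b=|J_b|^{-1}E\|\tilde u_{J_b}\|^2$. Define the nonrandom quantities $\bar d$, $\bar f$ and $\bar\Omega_n$ by using $\bar s_b$ in place of $\hat s_b$. Put $\hat\theta_b=\log(\hat s_b/\bar s_b)$.

**Lemma 4.1.** *Assume (1.4) and (M). Uniformly over designs with $p\le n^{1-\delta}$,*

(i) $\|\Omega_n^{-1/2}\bar\Omega_n\Omega_n^{-1/2}-I\|\to0$;

(ii) $\sum_b|\hat\theta_b|=o_p(1)$.

*Proof.* Let $\mathcal K_n$ be $F_n$ or $P_r$. We claim that
$$
(\mathcal K_n*f)(\lambda)/f(\lambda)\to1\quad\text{uniformly in }\pi(k-1)/K\le|\lambda|\le\pi. \tag{4.2}
$$
Take $\lambda>0$ and a small $\eta>0$. On the set $\{\omega:||\omega|-\lambda|\le\eta\lambda\}$, the ratio $f(\omega)/f(\lambda)$ is uniformly close to one. Elsewhere we use $\mathcal K_n(\omega-\lambda)\le C/\{n(|\omega|-\lambda)^2\}$. The contribution of this remaining set to $\int\mathcal K_n(\omega-\lambda)|f(\omega)/f(\lambda)-1|$ is at most
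$$
\frac C{n\lambda}\int_{x>0,\ |x-1|>\eta}\frac{1+x^{-2d}}{(x-1)^2}\,dx\to0 .
$$
This proves (4.2).

The set $J_b$ is invariant under $j\mapsto n-j$, so $\bar s_b$ is the average of $(F_n*f)(\lambda_j)$ over $J_b$. By (4.2), $\bar s_b/f(\lambda)\to1$ uniformly in $\lambda\in I_b$ and $b\ge k$. In particular,
$$
\bar s_k/\bar s_{k^2}=k^{2d}\,\frac{g(\pi/k^2)}{g(\pi/k)}\,(1+o(1))=k^{2d}(1+o(1)),
$$
so $\bar d-d=o(1/\log n)$. It follows that $\bar f/f\to1$ uniformly on $\{|\lambda|\ge n^{-2}\}$.

On $\{|\lambda|<n^{-2}\}$, the integral of $f+\bar f$ is $O(n^{-2(1-2d)})$. On the same set, (2.7) gives $|Q_v|^2\le Cn^{1-2d}v^\top\Omega_nv$. Hence $|v^\top(\bar\Omega_n-\Omega_n)v|=o(1)\,v^\top\Omega_nv$ uniformly in $v$, which is (i).

For (ii), let $\Sigma_b=\operatorname{Cov}(\tilde u_{J_b})$. By (2.8) and (4.2), $\Sigma_b\preceq C\bar s_bI$. Under (M), a quadratic form $\sum c_{st}w_sw_t$ with symmetric coefficients has variance at most $C\sum c_{st}^2$. Indeed, its centered diagonal part and its off-diagonal part are sums of martingale differences; see Findley and Wei [7]. Thus
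$$
\operatorname{Var}\|\tilde u_{J_b}\|^2\le C\operatorname{tr}\Sigma_b^2\le C|J_b|\bar s_b^2 .
$$
Projecting out $\tilde X_{J_b}$ lowers $\|\tilde u_{J_b}\|^2$ by a nonnegative amount with mean at most $Cp\bar s_b$. Since $|J_b|\asymp n/K$ and $K\le(n/p)^{1/4}$,
$$
\sum_bE|\hat s_b/\bar s_b-1|\le CK\{(K/n)^{1/2}+pK/n\}\le C(p/n)^{1/8}\to0 .
$$
This gives (ii). ∎

By (4.1), $\hat f=f_{\hat\theta}$ whenever all $\hat s_b>0$, where
$$
f_\theta=\bar f\exp\Big(\sum_b\theta_b\chi_b\Big),\qquad\sup_\lambda\sum_b|\chi_b(\lambda)|\le C, \tag{4.3}
$$
for nonrandom even functions $\chi_b$. Indeed, on $I_b$ with $b>k$ the exponent is $\theta_b$. On $\{|\lambda|\le\lambda_*\}$ it is $\theta_k+L(\lambda)(\theta_k-\theta_{k^2})$, where $0\le L\le\log(\pi n^2)/\log k\le C$.

**Theorem 4.1.** *Assume (1.4) and (M). Uniformly over designs with $p\le n^{1-\delta}$,*
$$
\|\Omega_n^{1/2}\hat\Omega_n^{-1}\Omega_n^{1/2}-I\|=o_p(1). \tag{4.4}
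$$

*Proof.* By (4.3) and Lemma 4.1(ii), $\sup_\lambda|\hat f/\bar f-1|=o_p(1)$. The map $f\mapsto\Omega_n(f)$ is linear and preserves order. The result now follows from Lemma 4.1(i). ∎

**Remark 4.1.** For $d\ge0$, (4.4) implies $\|\hat\Omega_n^{-1}-\Omega_n^{-1}\|=o_p(1)$, which is the mode of consistency in [14]. For $d>0$ it is stronger, because it also controls the eigenvalues of $\Omega_n^{-1}$ that tend to zero. Tian and Yao [22] studied ratio consistency for long memory Toeplitz matrices when a whole matrix of data is observed. Here one series is observed, and its mean contains up to $n^{1-\delta}$ unknown parameters.

### 4.2. The efficiency of the FGLSE

Let $\hat\beta_{\rm FGLS}=(X^\top\hat\Omega_n^{-1}X)^{-1}X^\top\hat\Omega_n^{-1}y$. Its efficiency is not an immediate consequence of (4.4), because $\hat\Omega_n$ depends on $u$. We handle this dependence by letting $\theta$ in (4.3) take complex values.

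**Theorem 4.2.** *Assume (1.4) and (M), and let $\delta>0$. For every $\epsilon>0$,*
$$
\sup_{X,\ \beta,\ c\ne0}\Pr\Big\{|c^\top(\hat\beta_{\rm FGLS}-\hat\beta_{\rm BLUE})|>\epsilon\,(c^\top V_fc)^{1/2}\Big\}\to0, \tag{4.5}
$$
*where $X$ ranges over all $n\times p$ matrices of rank $p\le n^{1-\delta}$.*

*Proof.* By (4.3), there is a constant $\eta>0$ such that $|f_\theta/\bar f-1|\le1/2$ for all complex $\theta$ with $\max_b|\theta_b|\le\eta$. On this polydisc, the Cauchy–Schwarz inequality shows that $\Delta_\theta=\Omega_n(f_\theta)-\bar\Omega_n$ satisfies $\|\bar\Omega_n^{-1/2}\Delta_\theta\bar\Omega_n^{-1/2}\|\le1/2$.

Let $\bar v$ minimize $v^\top\bar\Omega_nv$ subject to $X^\top v=c$. Let the columns of $W$ be a basis of $\ker X^\top$ with $W^\top\bar\Omega_nW=I$. Then $W^\top\bar\Omega_n\bar v=0$. Define
$$
v(\theta)=\bar v-W(I+W^\top\Delta_\theta W)^{-1}W^\top\Delta_\theta\bar v .
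$$
For real $\theta$, this vector minimizes $v^\top\Omega_n(f_\theta)v$ subject to $X^\top v=c$. So $c^\top(\hat\beta_{\rm FGLS}-\beta)=v(\hat\theta)^\top u$ with probability tending to one.

The function $v(\theta)$ is analytic in a neighborhood of the closed polydisc. On the polydisc,
$$
\|\bar\Omega_n^{1/2}(v(\theta)-\bar v)\|\le\|\bar\Omega_n^{1/2}\bar v\| .
$$
By Lemma 4.1(i), both $\bar v^\top\bar\Omega_n\bar v$ and $\bar v^\top\Omega_n\bar v$ equal $(1+o(1))c^\top V_fc$. Hence $\Phi(\theta)=(v(\theta)-\bar v)^\top u$ satisfies $E|\Phi(\theta)|^2\le Cc^\top V_fc$ for each fixed $\theta$ in the polydisc.

Since $\Phi(0)=0$, we can expand $\Phi(\theta)=\sum_{\alpha\ne0}\Phi_\alpha(\theta/\eta)^\alpha$ over multi-indices $\alpha$. Parseval's identity on the torus $\{|\theta_b|=\eta\text{ for all }b\}$ gives $E\sum_\alpha|\Phi_\alpha|^2\le Cc^\top V_fc$. By the Cauchy–Schwarz inequality and Lemma 4.1(ii),
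$$
|\Phi(\hat\theta)|^2\le\Big(\sum_\alpha|\Phi_\alpha|^2\Big)\Big\{\prod_b(1-\hat\theta_b^2/\eta^2)^{-1}-1\Big\}=o_p(c^\top V_fc).
$$

Finally, $\bar v^\top y$ is a linear unbiased estimate of $c^\top\beta$. Its difference from $c^\top\hat\beta_{\rm BLUE}$ therefore has variance $\bar v^\top\Omega_n\bar v-c^\top V_fc=o(c^\top V_fc)$. All bounds are uniform in $X$, $\beta$ and $c$. ∎

**Remark 4.2.** By Theorems 4.1 and 4.2, the statistic
$$
\frac{c^\top(\hat\beta_{\rm FGLS}-\beta)}{\{c^\top(X^\top\hat\Omega_n^{-1}X)^{-1}c\}^{1/2}}
$$
differs from the standardized BLUE by $o_p(1)$. For Gaussian errors it is asymptotically standard normal, uniformly in $X$ and $c$. By conditioning, the uniformity in $X$ extends these results to random regressors of full rank that are independent of $\{u_t\}$. Such regressors need not be stationary or have any moments.

The last theorem shows that the restriction on $p$ is necessary.

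**Theorem 4.3.** *Suppose that $p_n<n$ and $\limsup\log p_n/\log n=1$. For every sequence of estimates $\check\beta$, there is a Gaussian error series satisfying (1.4), with $0<d<1/2$, for which (4.5) fails when $\hat\beta_{\rm FGLS}$ is replaced by $\check\beta$ and $X$ ranges over the $n\times p_n$ designs.*

*Proof.* Identify $f$ with the point $(d,\log g)$ of the Baire space $(0,1/2)\times C[0,\pi]$. Put
$$
\mathcal R_n(f)=\sup_{X,\beta,c}E\min\Big\{1,\ \frac{|c^\top(\check\beta-\hat\beta_{\rm BLUE})|}{(c^\top V_fc)^{1/2}}\Big\}.
$$
This is a supremum of continuous functions of $f$, so it is lower semicontinuous. Suppose that $\mathcal R_n(f)\to0$ for every $f$, and fix $\epsilon>0$. The closed sets $\{f:\mathcal R_n(f)\le\epsilon\text{ for all }n\ge n_0\}$, $n_0\ge1$, cover the space. By Baire's theorem, one of them has an interior point $f$.

Pass to a subsequence along which $\log p/\log n\to1$. Let $h=p/(10n)$ and
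$$
f^\kappa=f\cdot\max(1,h/|\lambda|)^{2\kappa},\qquad0\le\kappa\le1/\log n .
$$
This density has the form (1.4), with $d+\kappa$ and $g\max(|\lambda|,h)^{2\kappa}$ in place of $d$ and $g$. Since $\log(1/h)=o(\log n)$, it converges to $f$, uniformly in $\kappa$. Hence $\mathcal R_n(f)\le\epsilon$ and $\mathcal R_n(f^\kappa)\le\epsilon$ for large $n$.

Let $1+\mu_1\ge\dots\ge1+\mu_n\ge1$ be the eigenvalues of $\Omega_n(f^\kappa)$ relative to $\Omega_n(f)$. For $\kappa=1/\log n$, we have $f^\kappa/f\ge e-o(1)$ on $\{|\lambda|\le n^{-1/2}\}$. For $v=(1,\dots,1)^\top$, this set carries a fraction $1-o(1)$ of $\int|Q_v|^2f$. So $\mu_1>1$ for this $\kappa$, and by continuity we can choose $\kappa$ with $\mu_1=1$.

If $Q_v$ vanishes to order $p$ at zero, Taylor's formula and Bernstein's inequality give
$$
|Q_v(\lambda)|\le\sqrt n\,\|v\|\,(nh)^p/p!\le\sqrt n\,\|v\|\,(e/10)^p,\qquad|\lambda|\le h .
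$$
Since $\inf f>0$ and $\int f^\kappa\le C$, the min–max principle gives $\mu_{p+1}\le Cn(e/10)^{2p}=o(1/n)$.

Transform $y$ linearly to $(\xi_1,\dots,\xi_n)$, so that the error covariance is $I$ under $f$ and $\operatorname{diag}(1+\mu_j)$ under $f^\kappa$. Choose the design for which $E\xi_1=E\xi_n=\beta_1$, $E\xi_j=\beta_j$ for $2\le j\le p$, and all other means are zero. The BLUEs of $\beta_1$ under $f$ and $f^\kappa$ are
$$
T_1=\frac{\xi_1+\xi_n}2,\qquad T_2=\frac{(1+\mu_n)\xi_1+2\xi_n}{3+\mu_n},
$$
and each has variance at most one under its own density.

Let $\mathbb P_1$ be the law of the data under $f$ when $\beta_1=0$ and the $\beta_j\sim N(0,\mu_j)$, $2\le j\le p$, are independent. Let $\mathbb P_2$ be the law under $f^\kappa$ with $\beta=0$. Up to $o(1)$ in total variation, these laws differ only in that $\xi_1$ has variance $1$ or $2$. Hence $E_1\phi\le\sqrt2\,E_2\phi+o(1)$, uniformly over functions $0\le\phi\le1$. The triangle inequality now gives
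$$
E_1\min(1,|T_1-T_2|)\le\mathcal R_n(f)+\sqrt2\,\mathcal R_n(f^\kappa)+o(1)\le(1+\sqrt2)\epsilon+o(1).
$$
Under $\mathbb P_1$, $T_1-T_2$ converges in law to $N(0,1/18)$. This is a contradiction for small $\epsilon$. ∎
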